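\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Extraspecial Swan groups via Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Green and Minh showed that the only extraspecial $p$-groups which fail to be
Swan groups are $D_8$ and, for odd~$p$, the group of order~$p^3$ and
exponent~$p$. We give a short proof, using little more than Sylow's theorem.
Outside these two cases, any two extraspecial Sylow $p$-subgroups of a finite
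group are conjugate under the centralizer of their intersection.
\end{abstract}

\maketitle

\section*{Introduction}
A finite $p$-group $P$ is a Swan group, in the sense of Martino and
Priddy~\cite{MP}, if restriction $H^*(G) \rightarrow H^*(N_G(P))$ is an
isomorphism in mod-$p$ cohomology whenever $P$ is a Sylow $p$-subgroup of a
finite group~$G$. For odd~$p$, write $E$ and $M(p^3)$ for the nonabelian groups
of order~$p^3$ with exponent $p$ and~$p^2$ respectively. Green and
Minh~\cite[Theorem~3.3]{GM} proved that every extraspecial group other than
$D_8$ and~$E$ is a Swan group, and that these two have fewer universally stable
elements than the Swan property would require.

We reprove both assertions as Theorem~\ref{theorem:main}. The original proof
uses the classification of extraspecial groups, Witt's extension theorem for
alternating and for quadratic forms, and a transfer calculation. It needs
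further lemmas in odd exponent~$p^2$, and it quotes the case $M(p^3)$, which is
due to Glauberman, from~\cite{MP}. Stancu~\cite{Stancu02} later showed that
$N_G(P)$ controls fusion, by an analysis of the essential subgroups in
Alperin's fusion theorem. His result covers generalized extraspecial groups,
and has been extended to saturated fusion systems~\cite{Stancu06} and to their
strongly closed subgroups~\cite{Kizmaz}. We do not treat these extensions.

The proof below compares the centres of two Sylow subgroups. It needs neither
Witt's theorem nor Alperin's, and no classification beyond order~$p^3$. All
primes and isomorphism types go through one argument, with a single additional
paragraph for odd order~$p^3$. The ideas taken from earlier work are identified
in Remark~\ref{remark:sources}.

All groups are finite, $H^*(G)$ stands for $H^*(G,\f)$, and $x^g = g^{-1}xg$.

\section{Commutators and powers}
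Let $P$ be an extraspecial $p$-group, so that $Z(P) = P' = \Phi(P)$ has
order~$p$. As commutators are central, $[x,y]$ is multiplicative in each
variable and $(xy)^p = x^p y^p [y,x]^{p(p-1)/2}$. In particular
$(xy)^p = x^p y^p$ when $p$ is odd.

\begin{lemma}
\label{lemma:centralizer}
Let $z \in P - Z(P)$. Then $C_P(z)$ has index~$p$ in~$P$, and if it is abelian
then $|P| = p^3$.
\end{lemma}

\begin{proof}
The group $C_P(z)$ is the kernel of the epimorphism $x \mapsto [x,z]$ from $P$
to~$Z(P)$. Suppose that it is abelian, and pick $y \in P - C_P(z)$. Then
$C_P(z) \cap C_P(y)$ has index~$p^2$ and is central in
$\langle C_P(z), y \rangle = P$. So it is~$Z(P)$.
\end{proof}

\section{Sylow intersections}
In this section $P$ and $Q$ are Sylow $p$-subgroups of a group~$G$, and are
assumed to be extraspecial.

\begin{lemma}
\label{lemma:same}
If $Z(P) = Z(Q)$, then $P$ and $Q$ are conjugate under $C_G(P \cap Q)$.
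\end{lemma}

\begin{proof}
Put $Z = Z(P)$, $D = P \cap Q$ and $L = \langle P, Q \rangle$. Then $Z$ is
central in~$L$, and $D/Z$ is central in $L/Z$ because $P/Z$ and $Q/Z$ are
abelian. So for $g \in L$ and $d \in D$ we have $d^g = dz$ with $z \in Z$,
whence $d^{g^p} = dz^p = d$. Thus $D$ is normal in~$L$ and $L/C_L(D)$ is a
$p$-group, which gives $L = P\,C_L(D)$. The result follows, as $Q$ is an
$L$-conjugate of~$P$ by Sylow's theorem.
\end{proof}

\begin{lemma}
\label{lemma:closed}
Assume that $P$ is neither $D_8$ nor~$E$. If $Z(Q) \leq P$, then $Z(Q) = Z(P)$.
\end{lemma}

\begin{proof}
Suppose that $Z(Q) \neq Z(P)$, and put $W = C_P(Z(Q))$. This is a $p$-subgroup
of $C_G(Z(Q))$, in which $Q$ is Sylow. Conjugating $Q$ inside that centralizer
does not change $Z(Q)$, so we may assume that $W \leq Q$. Then
\[
\Phi(W) \leq \Phi(P) \cap \Phi(Q) = Z(P) \cap Z(Q) = 1 \, .
\]
Hence $W$ is abelian, and Lemma~\ref{lemma:centralizer} gives $|P| = p^3$ and
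$W = Z(P) \times Z(Q)$. If $p = 2$, then $P$ has more than one involution and
is~$D_8$, a contradiction.

Let $p$ be odd. In each of $P$ and~$Q$, the subgroup $W$ is normal of index~$p$
and is its own centralizer. So $P$ and $Q$ act on $W = Z(P) \times Z(Q)$ as the
two opposite groups of unitriangular matrices. These generate $\SL_2(\f)$, and
therefore some $t \in G$ inverts every element of~$W$. Now $P^t$ contains~$W$
and has centre $Z(P)^t = Z(P)$. By Lemma~\ref{lemma:same} we can multiply $t$
by an element of $C_G(W)$ so that $P^t = P$. Let $x \in P$. Inversion is
central in $\Aut(W)$, so $x$ and $x^t$ act alike on~$W$, and $x^t = xw$ with
$w \in C_P(W) = W$. Since $x^p$ lies in~$W$, we obtain
\[
x^{-p} = (x^p)^t = (xw)^p = x^p \, .
\]
Thus $P$ has exponent~$p$ and is~$E$, again a contradiction.
\end{proof}

\begin{proposition}
\label{prop:conjugate}
If $P$ is neither $D_8$ nor~$E$, then $P$ and $Q$ are conjugate under
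$C_G(P \cap Q)$.
\end{proposition}

\begin{proof}
Put $D = P \cap Q$. Choose a Sylow $p$-subgroup $S$ of $C_G(D)$, and a Sylow
$p$-subgroup $R$ of~$G$ containing the $p$-group~$DS$. As $Z(P) \leq C_G(D)$,
there is a $c \in C_G(D)$ with $Z(P^c) \leq S \leq R$. Then $Z(P^c) = Z(R)$ by
Lemma~\ref{lemma:closed}. Since $D \leq P^c \cap R$, Lemma~\ref{lemma:same}
shows that $P^c$, and hence~$P$, is conjugate to~$R$ under $C_G(D)$. For the
same reason, so is~$Q$.
\end{proof}

\section{Stable elements}
Let $P$ be a Sylow $p$-subgroup of~$G$. A class $\xi \in H^*(P)$ is
\emph{$G$-stable} if, whenever $A \leq P$ and $g \in G$ satisfy $A^g \leq P$,
the two maps $a \mapsto a$ and $a \mapsto a^g$ from $A$ to~$P$ pull $\xi$ back
to the same class. The stable elements theorem of Cartan and
Eilenberg~\cite[XII.10.1]{CE} says that $\Res^G_P$ maps $H^*(G)$ isomorphically
onto the ring of $G$-stable classes.

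Following Evens and Priddy~\cite{EP}, write $I(P)$ for the ring of
\emph{universally stable} classes: those which are $G$-stable for every $G$
having $P$ as a Sylow $p$-subgroup. The $p'$-elements of $\Out(P)$ generate the
subgroup $O^p(\Out(P))$. Each of them lifts to a $p'$-element $\alpha$ of
$\Aut(P)$, and a class which is stable for $P \rtimes \langle \alpha \rangle$
is fixed by~$\alpha$. So, as Ogawa~\cite{Ogawa} noted,
\begin{equation}
\label{eq:inclusion}
I(P) \subseteq H^*(P)^{O^p(\Out(P))} \, .
\end{equation}
For a Swan group this is an equality, because the image of $N_G(P)$ in
$\Out(P)$ is always a $p'$-group.

\begin{theorem}[Green--Minh]
\label{theorem:main}
Let $P$ be an extraspecial $p$-group. If $P$ is neither $D_8$ nor~$E$, then $P$
is a Swan group. For $D_8$ and~$E$, the inclusion~\eqref{eq:inclusion} is
strict.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma~\ref{lemma:exceptions} below. For the
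first, let $P$ be a Sylow $p$-subgroup of~$G$, and suppose that $A$ and $A^g$
lie in~$P$. Then $A \leq P \cap P^{g^{-1}}$, so
Proposition~\ref{prop:conjugate} provides $c \in C_G(A)$ with
$P^c = P^{g^{-1}}$. The element $n = cg$ normalizes~$P$, and $a^n = a^g$ for
all $a \in A$. Hence $G$ and $N_G(P)$ have the same stable classes, and
restriction $H^*(G) \rightarrow H^*(N_G(P))$ is an isomorphism.
\end{proof}

\begin{lemma}
\label{lemma:exceptions}
For $P = D_8$ and $P = E$, some $\Aut(P)$-invariant element of $H^*(P)$ is not
universally stable.
\end{lemma}

\begin{proof}
Realize $P$ as the upper unitriangular group, a Sylow $p$-subgroup of
$G = \GL_3(\f)$. A permutation matrix conjugates the elementary matrix
$b = 1 + e_{23}$, which has order~$p$ and lies outside $\Phi(P)$, to
$z = 1 + e_{13} \in \Phi(P)$. With $\beta$ denoting the Bockstein, consider the
$\Aut(P)$-invariant element
\[
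\eta = \prod_{\chi} (1 + \beta\chi) \, , \qquad
\text{where $\chi$ runs through $H^1(P) = \Hom(P,\f)$.}
\]
Every $\chi$ vanishes at~$z$, so $\eta$ restricts to~$1$ on
$\langle z \rangle$. The even degree cohomology of $\langle b \rangle$ is a
polynomial ring $\f[u]$, where $u$ is the Bockstein of the class dual to~$b$.
Here $\eta$ restricts to $\prod_\chi (1 + \chi(b)u)$, which has positive degree
in~$u$ because some $\chi(b)$ is nonzero. So $\eta$ is not $G$-stable.
\end{proof}

\begin{remark}
\label{remark:sources}
The comparison of Frattini subgroups which opens the proof of
Lemma~\ref{lemma:closed} comes from~\cite[Lemma~2.2]{GM}. The use of
$-1 \in \SL_2(\f)$ to exclude $M(p^3)$ occurs in Craven and Glesser's treatment
of metacyclic groups~\cite[\S3]{CG}; see also~\cite[\S3]{DRV}.
Lemma~\ref{lemma:exceptions} is the example of~\cite[Lemma~3.4]{GM}, written
with Bocksteins instead of Chern classes and tested on cyclic subgroups.

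The saving lies in the passage from Lemma~\ref{lemma:closed} to the theorem.
In~\cite{GM} this is where Witt's theorem, the lemmas for exponent~$p^2$ and
the transfer are used. One could instead apply to the series
$1 < Z(P) < P$ the criterion of Stancu~\cite[Theorem~4.8]{Stancu06}, by which
$N_G(P)$ controls fusion if $P$ has a central series of weakly closed
subgroups; the standard proof of that criterion rests on Alperin's fusion
theorem. Here the whole passage consists of Lemma~\ref{lemma:same}, modelled on
Burnside's argument for abelian Sylow subgroups, and
Proposition~\ref{prop:conjugate}, which is the classical argument for a weakly
closed centre familiar from Gr\"un's second theorem. Since
Lemma~\ref{lemma:same} has no exceptions, it also supplies the automorphism
needed to exclude $M(p^3)$.
\end{remark}

\end{document}
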